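\documentclass[a4paper,11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}

\begin{document}

\title{An Andrews--Curtis Phenomenon for\\ Actions with Finite Stabilisers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Andrews--Curtis conjecture predicts that every finite contractible
$2$-complex can be reduced to a point by expansions and collapses of dimension
at most~$3$. We disprove its equivariant version. The group of order~$3$ acts
on a contractible $2$-complex with seven cells for which an equivariant
reduction exists in dimension~$4$ but not in dimension~$3$. It follows that the
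relative Andrews--Curtis conjecture fails even for a deformation retract with
finite fundamental group.
\end{abstract}

\section{Introduction and Preliminaries}

Let $G$ be a discrete group, $H$ a subgroup and $Y$ a $G$-CW-complex. Divide
the boundary of the disc $D^n$ into hemispheres $D_+$ and $D_-$. Suppose that
$X$ is obtained by attaching $G/H\times D^n$ to $Y$ along a $G$-map
$G/H\times D_-\to Y$ which takes values in the $(n-1)$-skeleton and sends the
equator into the $(n-2)$-skeleton. Then $X$ has two new orbits of cells, those
of an $n$-cell $e$ and of its \emph{free face} $f$, the interior of $D_+$. The
passage from $Y$ to $X$ is an \emph{expansion} of dimension~$n$, and its
reverse is a \emph{collapse}. An (equivariant) \emph{$n$-deformation} is a
finite sequence of expansions and collapses of dimension at most~$n$. For
equivariant simple homotopy theory see~\cite{illman}.

When $G$ is trivial, simple homotopy equivalent finite $n$-complexes are
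related by an $(n+1)$-deformation if $n\geq3$, and by a $4$-deformation if
$n=2$~\cite{wall}. The Andrews--Curtis conjecture~\cite{ac}, in its stable
form, says that a finite contractible $2$-complex is related to a point by a
$3$-deformation~\cite{wright}. The relative conjecture asks for a
$3$-deformation between any two finite $2$-complexes that are simple homotopy
equivalent relative to a common subcomplex, with that subcomplex kept
fixed~\cite{ham}.

The equivariant version of the conjecture reads as follows. \emph{If a finite
$2$-complex with an action of a finite group can be deformed to a point
equivariantly, then this can be done by an equivariant $3$-deformation.} The
hypothesis rules out obstructions coming from Whitehead torsion.

The companion problem of Eilenberg and Ganea concerns the existence of
$2$-dimensional classifying spaces. Its equivariant versions were settled well
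before the recent counterexample~\cite{openai} in the classical case. Brady,
Leary and Nucinkis~\cite{bln} treated finite stabilisers, and Fluch and
Leary~\cite{fl} treated virtually cyclic ones. The idea in these papers is that
the fixed sets of torsion elements form a subcomplex which every equivariant
equivalence has to respect. A relative obstruction therefore becomes an
absolute one. We apply this idea to deformations.

The relative obstruction that we need is new. The closest earlier result is the
recent disproof of the relative conjecture in~\cite{relative}. There the fixed
subcomplex has as fundamental group the free product of two figure-eight knot
groups, and the complexes being compared are obtained from it by adding two
$2$-cells. For an action on a contractible complex one needs instead a finite
fundamental group and a subcomplex which is a deformation retract. We know of
no earlier counterexample of that kind.

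We write $[g,h]=g^{-1}h^{-1}gh$.

\begin{maintheorem}
Let $K$ be the $2$-complex of the presentation
\[
  \langle\, a,b,c \mid [a,b]=c,\ [b,c]=a,\ [c,a]=b \,\rangle ,
\]
and let the group $Q$ of order $3$ act on $K$ by permuting $a,b,c$ cyclically.
For $m\geq0$ let $K_m$ be the wedge of $m$ copies of $K$, so that $K_0$ is a
point.
\begin{itemize}
\item Each $K_m$ is related to a point by an equivariant $4$-deformation.
\item If $m\neq m'$, then $K_m$ and $K_{m'}$ are not related by any equivariant
$3$-deformation.
\end{itemize}
\end{maintheorem}

The case $m=1$, $m'=0$ shows that the equivariant Andrews--Curtis conjecture is
false. There are two further consequences.

\begin{corollary}\label{cor:rel}
Let $L$ be the $2$-complex of $\langle u\mid u^3\rangle$ and let
$X_m\supset L$ be that of
\[
 \langle\, u,x_1,\dots,x_m \mid u^3,\ \
 u^2x_ku^{-2}=[x_k,ux_ku^{-1}]\ \ (1\leq k\leq m)\,\rangle .
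\]
Each inclusion $L\to X_m$ is a simple homotopy equivalence, but no two of the
complexes $X_0=L,X_1,X_2,\dots$ are related by a $3$-deformation relative
to~$L$.
\end{corollary}

\begin{corollary}\label{cor:cox}
Let $W$ be a right-angled Coxeter group whose nerve is a finite graph, let $Q$
act on this graph, and put $G=W\rtimes Q$. There are infinitely many cocompact
$2$-dimensional models for the classifying space $\underline EG$ for proper
actions, any two of which are related by an equivariant $4$-deformation but by
no equivariant $3$-deformation.
\end{corollary}

For example, three isolated vertices permuted cyclically give
$G=\mathrm{PSL}_2(\Z)$.

The first assertion of the Main Theorem is elementary and is
Theorem~\ref{thm:four}. The second is Theorem~\ref{thm:three}. For its proof we
replace the generator of $Q$ by a rotation through a variable angle~$t$, and
count the non-abelian solutions of the relations in $SU(2)$ as $t$ runs from
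$0$ to $2\pi/3$. For $K$ there is exactly one solution up to rotation, at
$t=2\pi/5$.

Degree arguments for word maps on compact Lie groups go back to Gerstenhaber
and Rothaus~\cite{gr}. They were applied to Whitehead torsion in~\cite{rothaus}
and to proper actions in~\cite{lp}. Counting representations in which one
element has prescribed trace is familiar from Lin's knot invariant~\cite{lin}.
The degree in Section~\ref{sec:degree} is a form of the one-parameter
$S^1$-degree of~\cite{dgjm}; we prove what we use about it.

Our argument depends on the action. It does not decide the classical
Andrews--Curtis conjecture, nor its generalisation to arbitrary finite
$2$-complexes with no subcomplex held fixed. We also do not know whether
examples like $K$ exist for every non-trivial finite group.

\section{Deformations and Presentations}

From now on $Q=\Z/3$. A \emph{based complex} is a finite contractible
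$Q$-CW-complex whose fixed set is a single vertex.

\begin{lemma}\label{lem:fixed}
If two based complexes are related by an equivariant $3$-deformation, then they
are related by one in which all complexes are based.
\end{lemma}

\begin{proof}
Expansions and collapses are $Q$-homotopy equivalences. So for every complex
$X$ in the deformation, both $X$ and the fixed set $X^Q$ are contractible, and
the complex $X/X^Q$ obtained by crushing $X^Q$ to a point is based. A step that
involves fixed cells leaves $X/X^Q$ unchanged. A step that involves free orbits
induces a step of the same kind on $X/X^Q$.
\end{proof}

Let $F_n$ be the free group on letters $x_{k,j}$ with $1\leq k\leq n$ and
$j\in\Z/3$. The group $Q$ acts by shifting the index $j$. By a
\emph{presentation} we mean a tuple $(r_1,\dots,r_n)$ in $F_n$ whose shifts
normally generate~$F_n$.

Let $X$ be a based complex of dimension at most $2$. The preimage of a maximal
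tree of $X/Q$ is an invariant maximal tree of $X$. Reading off the boundary of
one $2$-cell from each orbit gives a presentation; there are as many relators
as orbits of generators because $\chi(X)=1$. The complex $K_m$ has the
presentation $P_m$ with relators
\begin{equation}\label{eq:Pm}
   r_k=x_{k,2}\,[x_{k,0},x_{k,1}]^{-1}\qquad(1\leq k\leq m).
\end{equation}

We consider the following \emph{moves} and their inverses.
\begin{enumerate}
\item[(M1)] Permute the relators, or replace $r_k$ by its inverse, by a shift,
by a conjugate, or by $r_kr_l$ with $l\neq k$.
\item[(M2)] Apply to all relators an equivariant automorphism of $F_n$ of one
of two kinds. Either it permutes the letters $x_{k,0}$, or it fixes all of them
but one, which it sends to some $x_{k,j}^{\pm1}$ or to $v\,x_{k,0}\,v'$. Here
$v$ and $v'$ contain no letter with first index $k$.
\item[(M3)] Pass from $F_n$ to $F_{n+1}$ and add the relator $x_{n+1,0}$.
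\end{enumerate}

The next two lemmas are the equivariant form of Wright's theorem~\cite{wright}.
A \emph{slide} replaces one orbit of $2$-cells by another one, whose attaching
loop is freely homotopic to the old loop or its inverse in the complement of
that orbit.

\begin{lemma}\label{lem:slide}
Suppose that a based complex $Z$ can be reduced to each of two $2$-complexes
$Z_1$ and $Z_2$ by collapses of dimension $3$. Then $Z_2$ is obtained from
$Z_1$ by slides.
\end{lemma}

\begin{proof}
We use induction on the number $m$ of orbits of $3$-cells, the case $m=0$ being
trivial. Let $Z$ be built from $Z_1$ by the expansions
$(e_1,f_1),\dots,(e_m,f_m)$, in this order. Let the first collapse towards
$Z_2$ remove the orbits of $e_k$ and of a free face $g$, and call the result
$Z'$. No $3$-cell outside $Qe_k$ has closure meeting $Qg$.

If $g\in Qf_l$ for some $l$, then $l=k$. In this case $Z'$ is built from $Z_1$
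by the remaining expansions, and induction applies.

Otherwise $g$ lies in $Z_1$. Put $Y=Z_1\setminus Qg$. Then $Z'$ is built from
$Z_1'=Y\cup Qf_k$ by the expansions with index different from $k$. It is enough
to show that $Z_1'$ is obtained from $Z_1$ by a slide.

Let $Y'$ be the result of applying the first $k-1$ expansions to $Y$. The
expansion $(e_k,f_k)$ provides a characteristic map $\Phi\colon D^3\to Z$ of
$e_k$. It sends $D_-$ into $Y'\cup g$ and sends the equator to the attaching
loop of~$f_k$. Choose $y\in g$.

Since $g$ is a free face, $y$ has a basis of neighbourhoods $V$ for which
$V\cap e_k$ is contractible. The open set $\Phi^{-1}(V)\subset D^3$ is homotopy
equivalent to its intersection with the interior of $D^3$, and so it is
contractible too. Thus $\Phi^{-1}(y)$ has the \v Cech cohomology of a point.
It is therefore a non-separating continuum in the interior of $D_-$, and it
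has a closed disc neighbourhood $D'\subset D_-$ with $\Phi(D')\subset g$.

The loop $\Phi(\partial D')$ winds around $y$ once, up to sign, because the
incidence number of $e_k$ and $g$ is $\pm1$. The annulus between $\partial D'$
and the equator maps into $(Y'\cup g)\setminus\{y\}$, which deformation
retracts to $Y$. Hence the attaching loops of $f_k$ and $g$ are freely
homotopic in $Y$, up to orientation.
\end{proof}

\begin{lemma}\label{lem:moves}
If two based complexes of dimension at most $2$ are related by an equivariant
$3$-deformation, then their presentations are related by moves.
\end{lemma}

\begin{proof}
First consider the choices made in writing down a presentation. Orderings,
orientations, base points and orbit representatives are accounted for by (M1)
and (M2). Two maximal trees of $X/Q$ are related by exchanges of single edges.
Such an exchange replaces one generator by its inverse and multiplies some of
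the others, on the left or right, by shifts of that generator or of its
inverse. This is a product of moves (M2).

By Lemma~\ref{lem:fixed} we may assume that all complexes in the deformation
are based. If $X$ collapses to $Y$ and $Y$ expands to $X'$, then $X\cup_YX'$ is
an expansion of both $X$ and $X'$. So the two given complexes can be obtained
by collapses from a single complex $Z$ of dimension at most~$3$. A collapse of
dimension $3$ can always be moved in front of a preceding collapse of lower
dimension. By Lemma~\ref{lem:slide} it remains to consider slides, and
expansions of dimensions $1$ and $2$.

A slide is a product of moves (M1). An expansion of dimension $1$ only enlarges
the tree. An expansion of dimension $2$ adds an orbit of generators and a
relator $x_{n+1,0}\,v$ with $v\in F_n$. This is (M3) followed by (M2).
\end{proof}

\section{The Deformation in Dimension 4}

The following fact is well known.

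\begin{lemma}\label{lem:trivial}
The complex $K$ is contractible.
\end{lemma}

\begin{proof}
Write $g^h=h^{-1}gh$. In $\pi_1K$ we have $c^a=cb$, $b^c=ba$ and $a^b=ac$. The
Hall--Witt identity
\[
  [[a,b],c^a]\;[[c,a],b^c]\;[[b,c],a^b]=1
\]
therefore becomes $[c,b][b,a][a,c]=1$, that is $a^{-1}c^{-1}b^{-1}=1$. Hence
$ab=c^{-1}$, and $ab=bac$ gives $ba=c^{-2}$. Now
$cb=c^a=(ba)^{-1}=c^2$. So $b=c$, and the relations give $a=b=c=1$. A simply
connected $2$-complex of Euler characteristic $1$ is contractible.
\end{proof}

\begin{theorem}\label{thm:four}
Each $K_m$ is related to a point by an equivariant $4$-deformation which keeps
the fixed vertex.
\end{theorem}

\begin{proof}
It suffices to treat $K$. Let $r$ be the $2$-cell of $K$ with boundary
$c\,[a,b]^{-1}$. Let $B$ be obtained from the $1$-skeleton of $K$ by attaching
an orbit of discs, represented by a disc $f$ with boundary $c$. Then $B$
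collapses to a point. The complex $Y=K\cup B$ is simply connected, and $H_2(Y)$
is the free $\Z Q$-module on $r-f$.

A null-homotopy of $c$ in $K$ defines an expansion of $K$ with free face $f$.
A null-homotopy of $c\,[a,b]^{-1}$ in $B$ defines an expansion of $B$ with free
face $r$. Each of these expansions consists of $Y$ and one free orbit of
$3$-cells. In the first case the attaching sphere has coefficient $\pm1$ on $f$
and $0$ on the other translates of $f$. In the second case the same holds for
$r$. So both spheres represent $\pm(r-f)$.

By the Hurewicz theorem the two spheres are homotopic, after a reflection if
necessary. Attach both orbits of $3$-cells to $Y$, and attach
$Q\times D^3\times[0,1]$ using this homotopy. The result is an expansion of
dimension $4$ of each of the two $3$-complexes.
\end{proof}

\section{A Degree for Paths of Equivariant Maps}\label{sec:degree}

Let $U\cong SU(2)$ be the group of unit quaternions. The circle
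$T=\R/2\pi\Z$ acts on $U$ by the automorphisms $R_t$ which fix $1$ and $\qk$
and rotate the plane spanned by $\qi,\qj$ through the angle $t$. We identify
this plane with $\C$. The fixed set is a circle subgroup $U_0$, and the
diagonal action on $U^n$ is free outside $U_0^n$. Near $1\in U^n$ we use
exponential coordinates in $\R^n\times\C^n$, in which $U_0^n$ corresponds to
$\R^n\times\{0\}$.

A smooth $T$-map $\varphi\colon U^n\to U^n$ is \emph{admissible} if it
restricts to a group automorphism of $U_0^n$. Its derivative at $1$ is then the
direct sum of a matrix $E\in GL_n(\Z)$ and a complex matrix $A$. We put
$d(\varphi)=\det A$. A \emph{zero} of $\varphi$ is a point of
$\varphi^{-1}(1)$; every zero other than $1$ lies in a free orbit. We call
$\varphi$ \emph{clean} if $d(\varphi)\neq0$ and $1$ is its only zero.

A \emph{path} is a smooth family $(\varphi_t)_{t\in I}$ of admissible maps,
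indexed by a compact interval, whose two ends are clean. Homotopies of paths
pass through admissible maps and fix the ends. A path is \emph{regular} if
$d(\varphi_t)\neq0$ for all $t$ and $1$ is a regular value of the total map
$I\times U^n\to U^n$.

The zero set of a regular path consists of $I\times\{1\}$ and finitely many
free orbits. Orient the target so that the maps $\varphi_t$ preserve the
orientation at $1$, and give the zero set the preimage orientation. Let
$N(\varphi)$ be the number of free orbits, each counted with sign $\pm1$
according to whether this orientation agrees with that of $T$. Let
$w(\varphi)\in\R$ be the total variation of $\arg d(\varphi_t)$, taken with
sign and divided by $2\pi$.

\begin{lemma}\label{lem:degree}
Every path is homotopic to a regular one. There is a sign $\varepsilon=\pm1$,
independent of $n$, such that
\[
   D(\varphi)=w(\varphi)+\varepsilon N(\varphi)
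\]
takes the same value on homotopic regular paths.
\end{lemma}

\begin{proof}
Consider a homotopy between regular paths $\varphi$ and $\varphi'$,
parametrised by a square $P$. The matrix $E$ is constant. We perturb the family
in two steps, leaving it unchanged on $\partial P$ and on $U_0^n$.

First, we can alter the matrices $A(p)$ by arbitrary small matrices, using an
invariant bump function near $1\in U^n$. Matrices of corank one have real
codimension $2$, and those of larger corank have real codimension at least $8$.
So we can arrange that $d\colon P\to\C$ has only finitely many zeros, all
non-degenerate.

Near $1$ write points of $U^n$ as $(h,\rho v)$ with $h\in\R^n$, $\rho\geq0$ and
$v$ a unit vector in $\C^n$. The $\C^n$-component of the family vanishes for
$\rho=0$. Dividing it by $\rho$ gives a smooth system of equations in
$(p,h,\rho,v)$, whose solutions with $\rho>0$ are the free zeros. On the
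boundary $\rho=0$ this system is
\begin{equation}\label{eq:boundary}
     Eh=0,\qquad A(p)v=0 .
\end{equation}
It has exactly one $T$-orbit of solutions for each zero of $d$, and these are
cut out transversally. Hence the system is transverse for all small $\rho$.
There are no zeros near the other points of $U_0^n$.

Second, on the free part an equivariant map is a section of a fibre bundle over
the quotient manifold. So a perturbation supported away from $P\times U_0^n$
makes all free zeros transverse.

Divide the set of free zeros by $T$ and add the orbits of solutions of
\eqref{eq:boundary}. The result is a compact oriented $1$-manifold. Its
boundary consists of the free orbits of $\varphi$, those of $\varphi'$ with the
opposite sign, and one point for each zero $p_0$ of $d$.

The sign of the last kind of point is determined by \eqref{eq:boundary}. Near
$p_0$, complex linear changes of coordinates depending smoothly on $p$ bring
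$A(p)$ to the form $\operatorname{diag}(d(p),1,\dots,1)$. These changes commute
with $T$ and preserve orientations, and $E$ has been absorbed into the
orientation of the target. The system thus becomes the product of an identity
map with the equation $d(p)v=0$ for $n=1$. So the sign is the local degree of
$d$ at $p_0$, multiplied by a universal sign.

The sum of these local degrees is the winding number of $d$ around
$\partial P$, which is $w(\varphi)-w(\varphi')$. Counting boundary points gives
the second assertion. The same two perturbations, with an interval in place of
$P$, give the first.
\end{proof}

Thus $D$ is defined for all paths. It is homotopy invariant and additive under
concatenation. If all maps $\varphi_t$ are clean, then $D(\varphi)=w(\varphi)$.
For two paths on the same interval we also have
\begin{equation}\label{eq:product}
    D(\varphi\times\psi)=D(\varphi)+D(\psi).
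\end{equation}
Indeed, the product is homotopic to the path in which the two factors move one
after the other. Taking the product of a regular path with a constant clean map
changes neither $N$ nor $w$.

\section{The Obstruction in Dimension 3}

Let $\widetilde F_n$ be the free group on letters $x_{k,j}$ with
$1\leq k\leq n$ and $j\in\Z$. A \emph{lift} of a presentation $P$ is a tuple
$\widetilde P=(\tilde r_1,\dots,\tilde r_n)$ in $\widetilde F_n$ which maps to
$P$ when the second indices are reduced modulo $3$. Let $A(z)$ be the matrix
whose $(k,l)$-entry is
\[
   \sum_{j\in\Z}(\text{exponent sum of $x_{l,j}$ in $\tilde r_k$})\,z^j ,
\]
and put $\Delta(z)=\det A(z)$. The matrix is invertible modulo $z^3-1$. Hence
$\Delta(1)=\pm1$ and $\Delta(e^{2\pi i/3})\neq0$.

For $0\leq t\leq 2\pi/3$ define $\varphi_t\colon U^n\to U^n$ by evaluating the
words $\tilde r_k$ at
\[
    x_{l,j}\longmapsto R_{jt}(y_l),\qquad (y_1,\dots,y_n)\in U^n .
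\]
This map is admissible, with $E=A(1)$ and $d(\varphi_t)=\Delta(e^{it})$. For
$t=0$ and $t=2\pi/3$ the evaluation factors through $F_n$. A zero then gives a
homomorphism $F_n\to U$ killing all shifts of the relators, and such a
homomorphism is trivial. So both ends are clean, and we can define
\[
   \lambda(\widetilde P)=D(\varphi)-\frac{\Delta'(1)}{3\,\Delta(1)} .
\]

The moves (M1) and (M2) make sense in $\widetilde F_n$, with $\Z$ acting by
shifts. Any such move on $P$ is induced by one on a given lift $\widetilde P$.

\begin{lemma}\label{lem:invariance}
Moves of type \textup{(M1)} and \textup{(M2)} on $\widetilde P$ do not change
$\lambda(\widetilde P)$.
\end{lemma}

\begin{proof}
A move (M1) composes $\varphi_t(y)$ with a diffeomorphism of the target which
fixes $1$ and depends smoothly and equivariantly on $(t,y)$. A move (M2)
precomposes $\varphi_t$ with an admissible diffeomorphism depending smoothly on
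$t$. These operations can be applied to any path. They preserve homotopies and
regularity. By our choice of orientations they also preserve $N$.

In each case $\Delta(z)$ is multiplied by $\pm z^j$ for some $j$, and $d$ is
multiplied by $\pm e^{ijt}$. So $D(\varphi)$ and $\Delta'(1)/3\Delta(1)$ both
increase by $j/3$.
\end{proof}

Call $P$ \emph{normalised} if forgetting the second indices turns each $r_k$
into a word freely equal to $x_k$. Then $\varphi_0$ and $A(1)$ are the
identity. The presentation $P_m$ is normalised, and it remains so after moves
(M3).

\begin{lemma}\label{lem:lift}
If $P$ is normalised, then $\lambda(\widetilde P)$ is the same for all lifts
of~$P$.
\end{lemma}

\begin{proof}
The kernel of $\widetilde F_n\to F_n$ is normally generated by the elements
$x_{l,j+3}x_{l,j}^{-1}$. So any two lifts are related by free insertions and
cancellations, together with the following change and its reverse: a single
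occurrence of $x_{l,j}$ with exponent $+1$ in $\tilde r_k$ is replaced by
$x_{l,j+3}$.

Consider the family over the rectangle $0\leq t\leq2\pi/3$,
$0\leq\tau\leq2\pi$, in which this one occurrence is evaluated at
$R_{jt+\tau}(y_l)$. The new path is the diagonal $\tau=3t$, and the old path is
the side $\tau=2\pi$. Hence $D$ increases by $D(\ell)$, where $\ell$ is the
loop given by the side $t=0$.

For $p\neq k$ the $p$-th component of $\ell_\tau(y)$ is $y_p$. At a zero all
these coordinates equal $1$. The $k$-th component is then $y_k$ if $l\neq k$,
and it is a conjugate of $R_\tau(y_k)$ if $l=k$. So $1$ is the only zero. The
complex part of the derivative at $1$ is the identity matrix with $e^{i\tau}-1$
added to the $(k,l)$-entry. Therefore all maps $\ell_\tau$ are clean and
$D(\ell)=w(\ell)=\delta_{kl}$.

On the other hand $\Delta'(1)/\Delta(1)=\operatorname{tr}A'(1)$, and this
increases by $3\delta_{kl}$.
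\end{proof}

\begin{lemma}\label{lem:count}
For $n=1$ and the word $x_2[x_0,x_1]^{-1}$ we have $\lambda=\pm1$.
\end{lemma}

\begin{proof}
Here $\Delta(z)=z^2$, so the contribution $w=2/3$ cancels the correction term.
We show that the path is regular and has exactly one free orbit of zeros.

Let $0<t\leq2\pi/3$, and put $\gamma=\cos(t/2)>0$ and $\sigma=\sin(t/2)>0$.
Each free orbit in $U$ contains exactly one point of the form $y_0=s+p-q$,
where
\[
  p=\rho\gamma\,\qi+h\,\qk,\qquad q=\rho\sigma\,\qj,\qquad
  \rho>0,\qquad s^2+h^2+\rho^2=1 .
\]
The points $y_j=R_{jt}(y_0)$ for $j=1,2$ are
\[
  y_1=s+p+q,\qquad
  y_2=s+\rho\gamma(1-4\sigma^2)\,\qi+\rho\sigma(3-4\sigma^2)\,\qj+h\,\qk .
\]
Put $\alpha=|p|^2=\rho^2\gamma^2+h^2$ and $\beta=|q|^2=\rho^2\sigma^2$, so that
$s^2+\alpha+\beta=1$. Since $p$ and $q$ anticommute,
\[
  y_0y_1=1-2\alpha+2sp+2pq,\qquad y_1y_0=1-2\alpha+2sp-2pq .
\]
Therefore
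\[
  [y_0,y_1]=\overline{y_1y_0}\;y_0y_1
  =1-8\alpha\beta+8s\alpha\,q+4(1-2\alpha)\,pq ,
\]
where $pq=\rho\sigma(\rho\gamma\,\qk-h\,\qi)$. Comparing coefficients, we see
that $y_2=[y_0,y_1]$ is equivalent to
\begin{align}
  s&=1-8\alpha\beta, \label{eq:1}\\
  \gamma(1-4\sigma^2)&=-4\sigma h(1-2\alpha), \label{eq:2}\\
  3-4\sigma^2&=8s\alpha, \label{eq:3}\\
  h&=4\rho^2\sigma\gamma(1-2\alpha). \label{eq:4}
\end{align}
In the presence of \eqref{eq:4}, equation \eqref{eq:2} is equivalent to
\begin{equation}\label{eq:5}
   4\sigma^2-1=16\beta(1-2\alpha)^2 .
\end{equation}
Adding \eqref{eq:3} and \eqref{eq:5} and substituting \eqref{eq:1} gives
\begin{equation}\label{eq:6}
   (1-4\alpha)(1-8\beta)=0 .
\end{equation}

Suppose that $\beta=1/8$. Then $s=1-\alpha$, and $s^2+\alpha+\beta=1$ gives
$(1-2\alpha)^2=1/2$. By \eqref{eq:5} we have $\sigma^2=\gamma^2=1/2$. Hence
$\rho^2=1/4$, and $h^2=1/8$ by \eqref{eq:4}. But then
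$\alpha=\rho^2\gamma^2+h^2=1/4$, which contradicts $(1-2\alpha)^2=1/2$.

So $\alpha=1/4$. Then $s=1-2\beta$ and $s^2+\beta=3/4$, whence
$s=(1\pm\sqrt5)/4$. By \eqref{eq:3} we get $\sigma^2=(5\mp\sqrt5)/8$. As
$\sigma^2\leq3/4$, only the upper sign can occur. Thus $t=2\pi/5$ and
\[
  s=\frac{1+\sqrt5}{4},\qquad \beta=\frac{3-\sqrt5}{8},\qquad
  \rho^2=\frac{5-\sqrt5}{10},\qquad h=2\rho^2\sigma\gamma .
\]
Conversely, these values give $\rho^2\gamma^2=(5+\sqrt5)/40$ and
$h^2=(5-\sqrt5)/40$. So $\alpha=1/4$ and $s^2+\alpha+\beta=1$, and
\eqref{eq:1}, \eqref{eq:3}, \eqref{eq:4} and \eqref{eq:5} all hold. Hence there
is exactly one free orbit of zeros.

It remains to check transversality. The points $(t,y_0)$ form a $3$-dimensional
slice to the $T$-action. Consider a vector tangent to this slice at the zero
just found, and suppose that it lies in the kernel of the derivative. It
satisfies the linearisations of \eqref{eq:1}--\eqref{eq:4}, and hence those of
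\eqref{eq:5} and \eqref{eq:6}. Since $8\beta\neq1$ we get $\dot\alpha=0$. Then
$\dot s=-2\dot\beta$ and $2s\dot s+\dot\beta=0$, so $\dot s=\dot\beta=0$
because $4s\neq1$. Now \eqref{eq:3} gives $\dot t=0$, the equation
$\beta=\rho^2\sigma^2$ gives $\dot\rho=0$, and \eqref{eq:4} gives $\dot h=0$.
So the derivative is an isomorphism on the slice.
\end{proof}

\begin{theorem}\label{thm:three}
Suppose that two based complexes with presentations $P_m$ and $P_{m'}$ are
related by an equivariant $3$-deformation. Then $m=m'$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:moves} the two presentations are related by moves. We can
carry out all additions of generators at the start and omit all deletions,
leaving the superfluous generators and their relators idle. So there are
presentations $P$ and $P'$ in the same group $F_n$, obtained from $P_m$ and
$P_{m'}$ by moves (M3), which are related by moves (M1) and (M2) alone.

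Let $\widetilde P$ and $\widetilde P'$ be the lifts in which the indices
$0,1,2$ are read as integers, and let $\lambda_1=\pm1$ be the number in
Lemma~\ref{lem:count}. The path of $\widetilde P$ is the product of $m$ copies
of the path of that lemma with a constant identity map. The correction term is
additive, so \eqref{eq:product} gives $\lambda(\widetilde P)=m\lambda_1$.
Likewise $\lambda(\widetilde P')=m'\lambda_1$.

Now lift the moves from $P$ to $P'$ one at a time, starting with
$\widetilde P$. By Lemma~\ref{lem:invariance} we arrive at a lift of $P'$ with
$\lambda=m\lambda_1$. As $P'$ is normalised, Lemma~\ref{lem:lift} shows that
$m\lambda_1=m'\lambda_1$.
\end{proof}

\section{Pairs and Coxeter Groups}

\begin{proof}[Proof of Corollary~\ref{cor:rel}]
The group $\pi_1X_m$ is the semidirect product of $\pi_1K_m$ and $Q$, so it is
$Q$ by Lemma~\ref{lem:trivial}. The cellular chain complex of the pair of
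universal covers $(\widetilde X_m,\widetilde L)$ is $(\Z Q)^m\to(\Z Q)^m$, with
boundary map given by multiplication by $u^2$. Hence $L\to X_m$ is a simple
homotopy equivalence.

Crushing $\widetilde L$ to a point in $\widetilde X_m$ gives a based complex
with presentation $P_m$. A $3$-deformation from $X_m$ to $X_{m'}$ relative to
$L$ lifts to the universal covers, and induces an equivariant $3$-deformation
between these based complexes. Theorem~\ref{thm:three} gives $m=m'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cox}]
The Davis complex $\Sigma$ of $W$, with its simplicial structure, is a
cocompact model for $\underline EG$ of dimension at most $2$. The quotient
$\Sigma/W$ is $Q$-isomorphic to the cone on the barycentric subdivision of the
nerve. Its apex is the image of a vertex $v$ with stabiliser $Q$. For these
facts see~\cite[Section~3]{lp}.

For $m\geq1$ let $\Sigma_m$ be obtained by attaching $G\times_QK_m$ to $\Sigma$
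along the orbit of $v$. Inducing the deformation of Theorem~\ref{thm:four} from
$Q$ to $G$ gives an equivariant $4$-deformation from $\Sigma_m$ to $\Sigma$. In
particular $\Sigma_m$ is a cocompact $2$-dimensional model for $\underline EG$.

Dividing a $G$-equivariant expansion by $W$ gives a $Q$-equivariant expansion
of the same dimension. The quotient $\Sigma_m/W$ is the wedge of $K_m$ with the
cone, and it collapses equivariantly to $K_m$. So an equivariant
$3$-deformation from $\Sigma_m$ to $\Sigma_{m'}$ gives one from $K_m$ to
$K_{m'}$, and $m=m'$ by Theorem~\ref{thm:three}.
\end{proof}

\end{document}
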